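# The TAP formula for spherical 2-spin models from two applications of Jensen's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belius, Briend and Fomichov proved a TAP variational formula for the spherical 2-spin model with a general interaction matrix and a finite-rank Lipschitz external field. We give a short, self-contained proof. We extend the Gibbs measure radially to $\mathbb R^N$ and compare it with a Gaussian. Jensen's inequality under the first measure gives the upper bound, and under the second it gives the lower bound. The argument treats all temperatures at once, needs weaker hypotheses, and gives an explicit error bound for finite $N$.

## 1. Introduction

### 1.1 The theorem

Let $M$ be a real symmetric $N\times N$ matrix with eigenvalues $\lambda_1\le\dots\le\lambda_N$ and spectral measure $\nu=\frac1N\sum_i\delta_{\lambda_i}$. Let $P$ be an orthogonal projection of rank $d$. Let $f$ be a $c$-Lipschitz function on the closed unit ball of $\mathbb R^N$ with $f(y)=f(Py)$. The energy and the free energy are
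$$
h(y)=y^{\mathsf T}My+f(y),\qquad
F_N(\beta)=\frac1N\log\int_{S^{N-1}}e^{N\beta h(\sigma)}\,d\sigma,
$$
where $d\sigma$ is the uniform probability measure on the unit sphere.

Let $\mu$ be a compactly supported probability measure on $\mathbb R$, and let $b=\max\operatorname{supp}\mu$. Define
$$
L_\mu(x)=\frac12\int\log(x-s)\,\mu(ds),\qquad
\beta_c=\frac12\int\frac{\mu(ds)}{b-s}\in(0,\infty],
$$
$$
F_\mu(z)=\inf_{x>b}\{zx-L_\mu(x)\}-\frac12\log(2ez)\quad(z>0),\qquad F_\mu(0)=0.
$$
By monotone convergence, the infimum is unchanged if taken over $x\ge b$, as in [BBF]. The TAP functional and the Plefka region are
$$
F_{\rm TAP}(m)=\beta h(m)+\frac12\log(1-|m|^2)+F_\mu\big(\beta(1-|m|^2)\big)\qquad(|m|<1),
$$
$$
\mathcal P=\{m\in\mathbb R^N:\ |m|<1,\ \beta(1-|m|^2)\le\beta_c\}.
$$
Put $q^*=(1-\beta_c/\beta)_+$, with $q^*=0$ when $\beta=0$.

**Theorem 1.** *Let $M$, $P$ and $f$ depend on $N$. Suppose that $\|M\|$ and $c$ stay bounded, $\nu\to\mu$ weakly, $\lambda_N\to b$, and $d=o(N)$. For every $B>0$, the following hold uniformly in $\beta\in[0,B]$.*

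*(a) We have*
$$F_N(\beta)=\sup_{m\in\mathcal P}F_{\rm TAP}(m)+o(1).$$

*(b) If $f=0$, then*
$$
F_N(\beta)=\sup_{q\in[0,1):\ \beta(1-q)\le\beta_c}\Big\{\beta qb+\frac12\log(1-q)+F_\mu\big(\beta(1-q)\big)\Big\}+o(1),
$$
*and the supremum is attained at $q=q^*$.*

Parts (b) and (a) contain the two main results of Belius, Briend and Fomichov, [BBF, Theorems 1.1 and 1.2] respectively. Those theorems assume in addition that $d=O(1)$, that $\beta_c<\infty$, that $\mu$ is supported on an interval and has a positive density inside it, and that $\lambda_1\to\min\operatorname{supp}\mu$.

We deduce Theorem 1 from a bound for fixed $N$. Write $W_1(\nu,\mu)$ for the supremum of $|\int g\,d\nu-\int g\,d\mu|$ over 1-Lipschitz functions $g$.

**Theorem 2.** *Let $\beta>0$, and let $k$ be an integer with $d<k\le N$. Put*
$$
\varepsilon=\sqrt{\frac{d+1}{k}},\qquad
\delta=\max_{i>N-k}|\lambda_i-b|,\qquad
\Lambda=\max(\|M\|,|b|).
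$$
*Then*
$$
\Big|F_N(\beta)-\sup_{\mathcal P}F_{\rm TAP}\Big|
\le(2+2\beta\Lambda+5\beta c)\,\varepsilon+2\beta\delta+\sqrt{2\beta\big(W_1(\nu,\mu)+\delta\big)}.
$$

### 1.2 Previous proofs

The only earlier proof of (a) for general $\mu$ that I know is in [BBF]. It first computes the free energy at high temperature. It then partitions the sphere according to the mass in the top eigendirections, estimates each piece through truncated spectral measures, and solves a three-parameter variational problem. The field is handled by a second, iteratively constructed covering of the sphere, taken from [B].

Belius and Kistler [BK] had proved the case of a GOE matrix with a linear field. Their lower bound uses the second moment method, slices of the sphere and eigenvalue interlacing. Their upper bound uses an almost invariant subspace, coarse-graining of the spectrum, Laplace's method and a Hessian analysis. This approach was extended to several replicas in [BFK].

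Without a field, the limit of $F_N$ is the rank-one spherical integral computed by Guionnet and Maïda [GM, Theorem 6]. The simplest proof of that case that I know is by Guionnet and Husson [GH]. For matrices with finitely many distinct eigenvalues, they apply a large deviation principle for Dirichlet laws and Varadhan's lemma, and solve the resulting optimization problem. They then pass to general spectra by approximation.

### 1.3 What is new

The main contribution is the proof, which uses none of the results above. The weaker hypotheses and Theorem 2 are by-products. Two observations make the proof short.

1. Recentring a configuration $\sigma$ at $m$ creates an effective field $2m^{\mathsf T}M(\sigma-m)$. The geometric constructions of [BK, B, BBF] make this term small *pointwise*. With Jensen's inequality it need only vanish *in expectation*, which is automatic when $m$ is the mean.

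2. The many eigenvalues near $b$ are the "marginality" that [BBF] identifies as the main difficulty. Here they help. They force the comparison Gaussian to have small variance in every direction, so it concentrates at every temperature.

The individual tools are known. Gaussians with inverse covariance proportional to $x-M$ go back to the classical treatment of spherical models [BeKa, KTJ], and serve as changes of measure in [GM] and [BBF, §3]. Our lower bound is the Gibbs variational principle with such a trial measure. Our upper bound combines the Gaussian maximum-entropy bound, used for partition functions in [WJ], with conditioning on a cell of a small cover, as in Austin's work on mean-field approximation [A]. Step 5 below adapts the idea of [BBF, Lemma 7.7].

## 2. Proof of Theorem 2

We write $F=F_N(\beta)$ and $\hat y=y/|y|$, and abbreviate $xI-M$ to $x-M$. For a random scalar or vector $Y$, let $\|Y\|_2=(\mathbb E|Y|^2)^{1/2}$.

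### Step 0. Flatten the top of the spectrum

Keep the eigenvectors of $M$. Replace its top $k$ eigenvalues, and any others that exceed $b$, by $b$. Each eigenvalue moves by at most $\delta$. Hence $F$ and $F_{\rm TAP}$ each change by at most $\beta\delta$, the distance $W_1(\nu,\mu)$ changes by at most $\delta$, and $\Lambda$ does not increase.

It therefore suffices to treat $\delta=0$. From now on, *the largest eigenvalue of $M$ is $b$, with multiplicity at least $k$.*

For $\rho\in\{\mu,\nu\}$, $|m|<1$ and $x>b$, set
$$
\Phi_\rho(m,x)=\beta h(m)+\beta x(1-|m|^2)-L_\rho(x)-\frac12\log(2e\beta),
\qquad
T_\rho(m)=\inf_{x>b}\Phi_\rho(m,x).
$$
Here $L_\nu(x)=\frac1{2N}\log\det(x-M)$. When the definition of $F_\mu$ is inserted into $F_{\rm TAP}$, the terms $\pm\frac12\log(1-|m|^2)$ cancel, so
$$
F_{\rm TAP}=T_\mu. \tag{1}
$$

### Step 1. Two densities and their ratio

Under the Gaussian law $\mathcal N(0,I/N)$, the direction $\hat y$ is uniform on the sphere and independent of $|y|$. Hence
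$$
p(y)=e^{N\beta h(\hat y)-NF}\,\Big(\frac N{2\pi}\Big)^{N/2}e^{-N|y|^2/2}
$$
is a probability density on $\mathbb R^N$. It describes a direction drawn from the Gibbs measure, together with an independent radius.

For $x>b$, let $\varphi_{m,x}$ be the Gaussian density with mean $m$ and covariance
$$
C_x=\frac1{2\beta N}(x-M)^{-1}.
$$
Dividing the two densities gives
$$
\frac1N\log\frac{p(y)}{\varphi_{m,x}(y)}
=\beta h(\hat y)-F-\frac{|y|^2}2+\beta(y-m)^{\mathsf T}(x-M)(y-m)-L_\nu(x)-\frac12\log(2\beta). \tag{2}
$$

Put $\eta=\beta(2\Lambda+5c)\varepsilon$.

**Lemma.** *Let $X$ be a random vector in $\mathbb R^N$ with a density and with mean $m$. Suppose that*
$$
\mathbb E|X|^2=1,\qquad \big\||X|^2-1\big\|_2\le2\varepsilon,\qquad \|P(X-m)\|_2\le3\varepsilon. \tag{3}
$$
*Then $|m|<1$, and for every $x>b$,*
$$
\Big|\frac1N\,\mathbb E\log\frac{p(X)}{\varphi_{m,x}(X)}-\big(\Phi_\nu(m,x)-F\big)\Big|\le\eta.
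$$

*Proof.* Since $X$ is not constant, $|m|^2<\mathbb E|X|^2=1$. Since $m$ is the mean of $X$,
$$
\mathbb E\,(X-m)^{\mathsf T}(x-M)(X-m)=x(1-|m|^2)+m^{\mathsf T}Mm-\mathbb E\,X^{\mathsf T}MX.
$$
So the expectation of (2) at $y=X$ equals $\Phi_\nu(m,x)-F+\beta\,\mathbb ER$, where
$$
R=(1-|X|^2)\,\hat X^{\mathsf T}M\hat X+f(\hat X)-f(m).
$$
We have $|f(\hat X)-f(m)|\le c|P(\hat X-m)|$ and
$$
|X-\hat X|=\big||X|-1\big|\le\big||X|^2-1\big|. \tag{4}
$$
Therefore $|R|\le(\Lambda+c)\big||X|^2-1\big|+c|P(X-m)|$. By (3), $\mathbb E|R|\le(2\Lambda+5c)\varepsilon$. ∎

### Step 2. Upper bound: draw $X$ from the Gibbs measure

The unit ball of the range of $P$ can be covered by at most $(1+2/\varepsilon)^d$ balls of radius $\varepsilon$ (take a maximal $\varepsilon$-separated set and compare volumes). Since $d\le\varepsilon^2N$, this number is at most $e^{2d/\varepsilon}\le e^{2\varepsilon N}$. So for the centre $u$ of one of these balls, the cone
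$$
A=\{y\ne0:\ |P\hat y-u|\le\varepsilon\}
$$
satisfies $\int_Ap\ge e^{-2\varepsilon N}$. Let $X$ have density $p\mathbf 1_A/\int_Ap$, and let $m=\mathbb EX$.

We check (3). The density of $X$ is that of $\mathcal N(0,I/N)$ times a function of the direction alone. Hence $N|X|^2$ is chi-squared with $N$ degrees of freedom, which gives $\mathbb E|X|^2=1$ and $\||X|^2-1\|_2=\sqrt{2/N}\le2\varepsilon$. The mean minimizes the mean square distance, so by (4),
$$
\|PX-Pm\|_2\le\|PX-u\|_2\le\|X-\hat X\|_2+\|P\hat X-u\|_2\le3\varepsilon.
$$

For every $x>b$, Jensen's inequality gives
$$
\mathbb E\log\frac{\varphi_{m,x}(X)}{p(X)}\le\log\frac{\int_A\varphi_{m,x}}{\int_Ap}\le2\varepsilon N.
$$
By the Lemma, $F\le\Phi_\nu(m,x)+\eta+2\varepsilon$. Since $m$ does not depend on $x$, we may take the infimum over $x$:
$$
F\le T_\nu(m)+\eta+2\varepsilon\qquad\text{for some }m\text{ with }|m|<1. \tag{5}
$$

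### Step 3. Lower bound: draw $X$ from the Gaussian

Now fix any $m$ with $|m|<1$. As $x$ runs over $(b,\infty)$, the trace $\operatorname{tr}C_x=\frac1{2\beta N}\sum_i(x-\lambda_i)^{-1}$ decreases continuously from $\infty$ to $0$. Choose $x$ so that $C=C_x$ has trace $1-|m|^2$. Let $X$ have density $\varphi_{m,x}$, so that $\mathbb EX=m$ and $\mathbb E|X|^2=1$.

The largest eigenvalue of $C$ has multiplicity at least $k$, and $\operatorname{tr}C\le1$. Hence $\|C\|\le1/k$, and
$$
\operatorname{Var}|X|^2=4m^{\mathsf T}Cm+2\operatorname{tr}(C^2)\le4\|C\|\big(|m|^2+\operatorname{tr}C\big)\le\frac4k\le4\varepsilon^2,
$$
$$
\mathbb E|P(X-m)|^2=\operatorname{tr}(PC)\le\frac dk\le\varepsilon^2.
$$
So (3) holds. Jensen's inequality gives
$$
\mathbb E\log\frac{p(X)}{\varphi_{m,x}(X)}\le\log\int p=0.
$$
By the Lemma,
$$
F\ge\Phi_\nu(m,x)-\eta\ge T_\nu(m)-\eta\qquad\text{for every }m\text{ with }|m|<1. \tag{6}
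$$

### Step 4. Replace $\nu$ by $\mu$

Let $w=W_1(\nu,\mu)$, $x>b$ and $t>0$. The function $s\mapsto\frac12\log(x+t-s)$ is $\frac1{2t}$-Lipschitz on $(-\infty,b]$, which contains both supports. Hence
$$
L_\nu(x+t)\ge L_\mu(x+t)-\frac w{2t}\ge L_\mu(x)-\frac w{2t},
$$
and so
$$
T_\nu(m)\le\Phi_\nu(m,x+t)\le\Phi_\mu(m,x)+\beta t+\frac w{2t}.
$$
Take the infimum over $x$ and $t$. The same argument applies with $\mu$ and $\nu$ exchanged, so
$$
|T_\nu(m)-T_\mu(m)|\le\sqrt{2\beta w}\qquad(|m|<1). \tag{7}
$$

### Step 5. Impose Plefka's condition

We claim that
$$
\sup_{|m|<1}T_\mu(m)=\sup_{m\in\mathcal P}T_\mu(m). \tag{8}
$$
Since $\mathcal P=\{q^*\le|m|^2<1\}$, we may assume that $q^*>0$. Then $\beta(1-q^*)=\beta_c<\infty$, and in particular $L_\mu(b)$ is finite.

If $|m|^2\le q^*$, then $\partial_x\Phi_\mu(m,x)\ge\beta(1-|m|^2)-\beta_c\ge0$ for all $x>b$. The infimum defining $T_\mu(m)$ is then the limit as $x\downarrow b$:
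$$
T_\mu(m)=\beta\big[m^{\mathsf T}(M-b)m+f(m)\big]+\beta b-L_\mu(b)-\frac12\log(2e\beta)
\qquad(|m|^2\le q^*).
$$
Because $k>d$, there is a vector $v\ne0$ with $Mv=bv$ and $Pv=0$. Moving $m$ in the direction $v$ does not change the bracket. So any $m$ with $|m|^2<q^*$ can be moved to the sphere $\{|m|^2=q^*\}\subset\mathcal P$ without changing $T_\mu(m)$. This proves (8).

Combining (1) and (5)–(8) gives
$$
\Big|F-\sup_{\mathcal P}F_{\rm TAP}\Big|\le\eta+2\varepsilon+\sqrt{2\beta w}.
$$
This is Theorem 2 for $\delta=0$, and Step 0 gives the general case. ∎

## 3. Proof of Theorem 1

When $\beta=0$, the free energy and both suprema equal $0$, and the suprema are attained at $m=0$ and $q=0$. So let $0<\beta\le B$.

**(a)** Take $k=\lceil\sqrt{N(d+1)}\,\rceil$. Since $d=o(N)$, we have $d<k\le N$ for large $N$, as well as $k=o(N)$ and $\varepsilon\to0$.

For each $t>0$, weak convergence gives
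$$
\liminf_N\nu\big((b-t,\infty)\big)\ge\mu\big((b-t,\infty)\big)>0.
$$
So eventually at least $k$ eigenvalues exceed $b-t$. Together with $\lambda_N\to b$, this shows that $\delta\to0$. Also $W_1(\nu,\mu)\to0$, because $\nu\to\mu$ weakly and all supports lie in a fixed compact interval.

The bound in Theorem 2 therefore tends to $0$, uniformly in $\beta\le B$.

**(b)** Take $f=0$ and $P=0$, and let $g(q)$ be the expression in braces in (b). Since $\max_{|m|^2=q}m^{\mathsf T}Mm=q\lambda_N$,
$$
\max_{|m|^2=q}F_{\rm TAP}(m)=g(q)+\beta q(\lambda_N-b).
$$
The last term is at most $B|\lambda_N-b|=o(1)$ in absolute value, so the formula follows from (a).

Finally, the same cancellation as in (1) gives
$$
g(q)=\inf_{x>b}\big\{\beta x-\beta q(x-b)-L_\mu(x)\big\}-\frac12\log(2e\beta).
$$
This is nonincreasing in $q$. The constraint set is $[q^*,1)$, so the supremum is attained at $q^*$. ∎
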